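\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[in]{fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Deletion--contraction and Koszul algebras of symmetric quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko, Feigin and Reineke attached a supercommutative quadratic algebra to every symmetric quiver and conjectured that it is Koszul. Together with Kucharski, they later proved this by categorifying quiver diagonalization. We give a short elementary proof. In each weight, the dual of the bar complex is the space of symmetric group invariants in a sum of complexes attached to finite graphs, and deletion--contraction shows that each of those complexes has cohomology in only one degree.
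\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kontsevich and Soibelman \cite{KS} defined the motivic Donaldson--Thomas invariants of a symmetric quiver $Q$, and Efimov \cite{Efimov} proved their positivity using cohomological Hall algebras. Another algebraic approach is due to Dotsenko, Feigin and Reineke \cite{DFR}, who recover these invariants from the Koszul dual of an explicit quadratic algebra $\cA_Q$. They conjectured that $\cA_Q$ is always Koszul. They also showed that, for the natural ordering of generators, it has a quadratic Gr\"obner basis only for rather special quivers.

The conjecture was proved by Dotsenko, Feigin, Kucharski and Reineke \cite{DFKR}, and theirs is the only earlier proof known to us. Starting from the linking and unlinking identities for motivic generating series \cite{EKL}, they realize linking by a filtration and unlinking by a differential, whose homology is computed by a spectral sequence. Infinitely many unlinkings, organized as in \cite{JKLNS}, then reduce the problem to one-vertex quivers, which were treated in~\cite{DFR}.

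The purpose of this note is to prove the same theorem directly from the bar complex. Section~\ref{sec:rec} contains the definitions. In Section~\ref{sec:graphs}, we attach to a graph $G$ a complex $K(G)$ of polynomial ideals, indexed by the ordered partitions of its vertex set. Each edge $\veps$ gives an exact sequence
\[
0\to K(G)\to K(G\setminus\veps)\to K(G/\veps)\to 0,
\]
and for a graph without edges $K(G)$ is the reduced cochain complex of a sphere. It follows at once that $K(G)$ has cohomology only in its top degree (Theorem~\ref{th:vanishing}). In Section~\ref{sec:koszul}, we identify the dual bar complex of $\cA_Q$ with the invariant part of a sum of such complexes, which gives Koszulness (Theorem~\ref{th:main}). The argument needs no generating series, spectral sequences or limits, and it does not assume the one-vertex case.

Several of the ideas have earlier sources. Describing the dual of $\cA_Q$ by polynomials that vanish on diagonals is the functional realization of \cite[Prop.~3.4]{DFR}, which goes back to Feigin and Stoyanovsky \cite{FS}; we reprove the version we need. Graphs very close to ours, with their symmetric group actions, were used to study Donaldson--Thomas invariants by Reineke, Rhoades and Tewari \cite{RRT}. The complex $K(G)$ is a polynomial analogue of Steingr\'imsson's coloring complex \cite{St}, whose homology lies in one degree by a theorem of Jonsson \cite{Jo}; deletion--contraction is a familiar tool in that setting, see for instance \cite{Ha}. Finally, our exact sequence is a multilinear counterpart of the unlinking of \cite{EKL,DFKR}, as explained in Remark~\ref{rem:unlinking}. The proof does not depend on the results of these papers.

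\section{Recollections}\label{sec:rec}

The ground field is $\bQ$. We write $[n]=\{1,\dots,n\}$, and $\Sigma_n$ for the symmetric group. We fix a finite quiver $Q$ with vertex set $Q_0$ and with $m_{i,j}$ arrows from $i$ to $j$, loops being allowed. It is assumed to be symmetric: $m_{i,j}=m_{j,i}$.

\subsection{The algebra of a symmetric quiver}

Let $V$ be the vector space with basis $e_{i,l}$, where $i\in Q_0$ and $l\ge0$. The element $e_{i,l}$ has \emph{internal degree} $-2l-m_{i,i}$, so its parity is that of $m_{i,i}$. Put $e_i(z)=\sum_{l\ge0}e_{i,l}z^l$. Following \cite{DFR}, we define $\cA=\cA_Q=T(V)/(R)$, where $R\subset V\otimes V$ is spanned by the coefficients of the series
\begin{gather}
e_i(z)\otimes e_j(w)-(-1)^{m_{i,i}m_{j,j}}\,e_j(w)\otimes e_i(z),\label{eq:comm}\\
e_i(z)\otimes\frac{d^p}{dz^p}e_j(z),\qquad 0\le p<m_{i,j},\label{eq:van}
\end{gather}
for all $i,j\in Q_0$. The image of $V^{\otimes n}$ in $\cA$ is the component $\cA_n$ of \emph{weight} $n$.

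The space $V^{\otimes n}$ is finite-dimensional in each internal degree. We write $X^\vee$ for the graded dual of $X$ with respect to the internal degree.

\subsection{Koszul algebras}

For $n\ge1$, the weight $n$ part of the bar complex of $\cA$ has the terms
\[
\sB_k(n)=\bigoplus_{\substack{n_1+\dots+n_k=n\\ n_1,\dots,n_k\ge1}}\cA_{n_1}\otimes\dots\otimes\cA_{n_k}
\]
and the differential
\begin{equation}\label{eq:bar}
a_1\otimes\dots\otimes a_k\longmapsto\sum_{j=1}^{k-1}(-1)^{j-1}a_1\otimes\dots\otimes a_ja_{j+1}\otimes\dots\otimes a_k.
\end{equation}
(Inserting Koszul signs for the internal degree gives an isomorphic complex.) Its $k$-th homology is the weight $n$ part of $\Tor_k^{\cA}(\bQ,\bQ)$. The algebra $\cA$ is \emph{Koszul} if $H_k(\sB(n))=0$ whenever $k\ne n$, see \cite[Ch.~2]{PP}.

In \cite{DFKR}, this property is stated in an equivalent form: the minimal model $(S(U),\partial)$ of $\cA$ has a quadratic differential. To pass to that form, recall that $\Tor^{\cA}(\bQ,\bQ)$ is the free supercommutative algebra on the suspension of $U$. The vanishing above thus forces every generator of weight $n$ to have syzygy degree $n-1$. Weight minus syzygy degree then counts the factors of a monomial, and $\partial$ raises this number by one.

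\section{Graphs and deletion--contraction}\label{sec:graphs}

\subsection{The complex of a graph}

Our graphs are finite, with a nonempty vertex set; they may have multiple edges, but no loops. Let $G$ be a graph with vertex set $I$, and put $P_I=\bQ[z_r\colon r\in I]$.

An \emph{ordered partition} of $I$ is a sequence $\pi=(B_1,\dots,B_k)$ of disjoint nonempty subsets, called blocks, whose union is $I$. For $1\le j<k$, let $\pi^{(j)}$ be obtained from $\pi$ by merging $B_j$ and $B_{j+1}$. Define, up to sign,
\[
F_{G,\pi}=\prod(z_r-z_s)\in P_I,
\]
with one factor for each edge of $G$ whose ends $r,s$ lie in the same block of $\pi$.

Let $K^k(G)$ be the space of functions $x$ that assign to each ordered partition $\pi$ with $k$ blocks a polynomial $x(\pi)\in F_{G,\pi}P_I$. For $x\in K^k(G)$ and $\pi$ with $k+1$ blocks, set
\begin{equation}\label{eq:delta}
(\delta x)(\pi)=\sum_{j=1}^{k}(-1)^{j-1}x(\pi^{(j)}).
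\end{equation}
Since $F_{G,\pi}$ divides each $F_{G,\pi^{(j)}}$, this defines a map $\delta\colon K^k(G)\to K^{k+1}(G)$.

\begin{lem}\label{lem:sphere}
If $G$ has $n$ vertices and no edges, then $K(G)$ is a cochain complex, and $H^k(K(G))=0$ for $k\ne n$.
\end{lem}

\begin{proof}
Encode $\pi=(B_1,\dots,B_k)$ by the chain of $k-1$ proper nonempty subsets
\[
B_1\subset B_1\cup B_2\subset\dots\subset B_1\cup\dots\cup B_{k-1}.
\]
Such chains are the $(k-2)$-simplices of the barycentric subdivision of the boundary of the simplex with vertex set $I$, the case $k=1$ giving the empty simplex. Passing to $\pi^{(j)}$ omits the $j$-th subset, so \eqref{eq:delta} is the simplicial coboundary. Hence $H^k(K(G))$ is the reduced cohomology $\widetilde H^{k-2}(S^{n-2};P_I)$, where $S^{-1}=\varnothing$, and this vanishes for $k\ne n$.
\end{proof}

For an arbitrary graph, $K(G)$ is a subcomplex of the complex of the edgeless graph on the same vertices. In particular, $\delta^2=0$.

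\subsection{The vanishing theorem}

Let $\veps$ be an edge of $G$ with ends $a$ and $b$. The graph $G\setminus\veps$ is obtained by deleting this one edge. The graph $G/\veps$ has vertex set $I\setminus\{b\}$; it is obtained by discarding all edges between $a$ and $b$, and reattaching to $a$ the other edges at $b$.

\begin{prop}\label{prop:delcon}
There is a short exact sequence of complexes
\[
0\longrightarrow K(G)\longrightarrow K(G\setminus\veps)\stackrel{\rho}{\longrightarrow}K(G/\veps)\longrightarrow0.
\]
\end{prop}

\begin{proof}
For an ordered partition $\tau$ of $I\setminus\{b\}$, let $\hat\tau$ be obtained by adding $b$ to the block containing $a$. This is a bijection onto the ordered partitions of $I$ in which $a$ and $b$ share a block. It preserves the number of blocks and commutes with merging.

Let $m$ be the number of edges between $a$ and $b$ in $G\setminus\veps$. For $x\in K^k(G\setminus\veps)$, put
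\[
(\rho x)(\tau)=\left.\frac{x(\hat\tau)}{(z_a-z_b)^m}\right|_{z_b=z_a}.
\]
The linear operation applied here to $x(\hat\tau)$ does not depend on $\tau$, so $\rho$ commutes with $\delta$.

Write $x(\hat\tau)=F_{G\setminus\veps,\hat\tau}\,g_\tau$, where the $g_\tau\in P_I$ can be arbitrary. Dividing $F_{G\setminus\veps,\hat\tau}$ by $(z_a-z_b)^m$ removes the factors of the edges between $a$ and $b$, and setting $z_b=z_a$ reattaches the other edges at $b$ to $a$. Therefore
\[
(\rho x)(\tau)=\pm F_{G/\veps,\tau}\cdot g_\tau|_{z_b=z_a}.
\]
This shows that $\rho$ takes values in $K(G/\veps)$ and is onto. Since $F_{G/\veps,\tau}\ne0$, it also shows that $\rho x=0$ if and only if each $g_\tau$ is divisible by $z_a-z_b$, that is, each $x(\hat\tau)$ is divisible by $F_{G,\hat\tau}$. For the partitions $\pi$ that separate $a$ from $b$, we have $F_{G,\pi}=\pm F_{G\setminus\veps,\pi}$. Thus $\ker\rho=K(G)$.
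\end{proof}

\begin{thm}\label{th:vanishing}
For every graph $G$ with $n$ vertices, we have $H^k(K(G))=0$ for $k\ne n$.
\end{thm}

\begin{proof}
We use induction on the number of edges, starting from Lemma~\ref{lem:sphere}. For an edge $\veps$, Proposition~\ref{prop:delcon} gives an exact sequence
\[
H^{k-1}(K(G/\veps))\longrightarrow H^k(K(G))\longrightarrow H^k(K(G\setminus\veps)).
\]
The graphs $G/\veps$ and $G\setminus\veps$ have fewer edges than $G$, and they have $n-1$ and $n$ vertices respectively. So both outer terms vanish for $k\ne n$.
\end{proof}

\section{The Koszulness theorem}\label{sec:koszul}

\subsection{Functional realization of the bar complex}

Fix $n\ge1$ and put $W=(V^{\otimes n})^\vee$. For $\xi\in W$ and a map $c\colon[n]\to Q_0$, let
\[
\xi_c=\xi\bigl(e_{c(1)}(z_1)\otimes\dots\otimes e_{c(n)}(z_n)\bigr)\in P_{[n]}.
\]
The coefficients of the $\xi_c$ are the values of $\xi$ on the monomial basis of $V^{\otimes n}$, and $W$ consists of the functionals with finitely many nonzero such values. Hence $\xi\mapsto(\xi_c)_c$ identifies $W$ with $\bigoplus_cP_{[n]}$.

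The group $\Sigma_n$ permutes the factors of $V^{\otimes n}$ according to the Koszul sign rule. The dual action on $W$ has the form
\[
(\sigma\xi)_c(z_1,\dots,z_n)=\pm\,\xi_{c\circ\sigma}(z_{\sigma(1)},\dots,z_{\sigma(n)}),
\]
with a sign depending only on $\sigma$ and $c$. For $r\ne s$, let $W_{r,s}=W_{s,r}$ consist of those $\xi$ for which $(z_r-z_s)^{m_{c(r),c(s)}}$ divides $\xi_c$ for all $c$. The formula for the action gives
\begin{equation}\label{eq:equiv}
\sigma W_{r,s}=W_{\sigma(r),\sigma(s)}.
\end{equation}
For an ordered partition $\pi$ of $[n]$, let $W_\pi$ consist of those $\xi$ that belong to $W_{r,s}$ for all $r\ne s$ in a common block. Then $\sigma W_\pi=W_{\sigma\pi}$.

Let $G_c$ be the graph on $[n]$ with $m_{c(r),c(s)}$ edges between any two distinct vertices $r$ and $s$. The linear forms $z_r-z_s$ with $r<s$ are pairwise coprime, so $W_\pi=\bigoplus_cF_{G_c,\pi}P_{[n]}$. Consequently,
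\[
K:=\bigoplus_{c\colon[n]\to Q_0}K(G_c)
\]
is the complex of functions $x$ with $x(\pi)\in W_\pi$, with the differential \eqref{eq:delta}. The group $\Sigma_n$ acts on $K$ by $(\sigma x)(\pi)=\sigma\bigl(x(\sigma^{-1}\pi)\bigr)$. This action commutes with $\delta$, because relabelling commutes with merging.

Call $\pi=(B_1,\dots,B_k)$ \emph{standard} if its blocks are intervals listed from left to right. Its stabilizer $\Sigma_\pi\subset\Sigma_n$ is the product of the symmetric groups of the blocks. For standard $\pi$, put
\[
\cA_\pi=\cA_{|B_1|}\otimes\dots\otimes\cA_{|B_k|}.
\]
This is a quotient of $V^{\otimes n}$, so $\cA_\pi^\vee$ is a subspace of $W$.

\begin{lem}\label{lem:dual}
For every standard $\pi$, we have $\cA_\pi^\vee=(W_\pi)^{\Sigma_\pi}$.
\end{lem}

\begin{proof}
The kernel of $V^{\otimes n}\to\cA_\pi$ is the sum of the spaces $V^{\otimes(r-1)}\otimes R\otimes V^{\otimes(n-r-1)}$ over all $r$ such that $r$ and $r+1$ share a block. A functional $\xi$ annihilates the relations \eqref{eq:comm} in positions $r,r+1$ exactly when it is fixed by the transposition of $r$ and $r+1$. It annihilates the relations \eqref{eq:van} in these positions exactly when
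\[
\left.\frac{\partial^p\xi_c}{\partial z_{r+1}^p}\right|_{z_{r+1}=z_r}=0\qquad\text{for all $c$ and all }0\le p<m_{c(r),c(r+1)},
\]
which by Taylor's formula means that $\xi\in W_{r,r+1}$.

The transpositions in question generate $\Sigma_\pi$. So $\cA_\pi^\vee$ consists of the $\Sigma_\pi$-invariants that lie in all these spaces $W_{r,r+1}$. Any two distinct elements of a block can be moved to adjacent positions by $\Sigma_\pi$, so by \eqref{eq:equiv} these are precisely the invariants lying in $W_\pi$.
\end{proof}

\begin{prop}\label{prop:bar}
The complex $\sB(n)^\vee$ is isomorphic to $K^{\Sigma_n}$.
\end{prop}

\begin{proof}
Each $\Sigma_n$-orbit of ordered partitions contains exactly one standard partition. An invariant $x\in K^k$ is therefore determined by its values at the standard $\pi$ with $k$ blocks, and these values can be arbitrary elements of the spaces $(W_\pi)^{\Sigma_\pi}$. By Lemma~\ref{lem:dual},
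\[
(K^k)^{\Sigma_n}\cong\bigoplus_{\substack{\pi\text{ standard}\\ \text{with $k$ blocks}}}\cA_\pi^\vee=\sB_k(n)^\vee.
\]
If $\pi$ is standard, so is $\pi^{(j)}$. The map $\cA_\pi\to\cA_{\pi^{(j)}}$ that multiplies the $j$-th and $(j+1)$-st factors is induced by the identity of $V^{\otimes n}$, so its transpose is the inclusion $\cA_{\pi^{(j)}}^\vee\subset\cA_\pi^\vee$ of subspaces of $W$. Hence \eqref{eq:delta}, evaluated at standard partitions, is the transpose of \eqref{eq:bar}.
\end{proof}

\subsection{Koszulness}

The main result now follows.

\begin{thm}\label{th:main}
The algebra $\cA_Q$ is Koszul for every symmetric quiver $Q$.
\end{thm}

\begin{proof}
Taking graded duals is exact, and so is taking $\Sigma_n$-invariants over $\bQ$. Thus Proposition~\ref{prop:bar} gives
\[
H_k(\sB(n))^\vee\cong H^k(K)^{\Sigma_n}\subset H^k(K)=\bigoplus_cH^k(K(G_c)).
\]
Every $G_c$ has $n$ vertices, so by Theorem~\ref{th:vanishing} the right-hand side is zero for $k\ne n$.
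\end{proof}

\begin{rem}\label{rem:unlinking}
Unlinking removes one pair of opposite arrows between two vertices $a\ne b$ of a quiver, and creates a new vertex joined to every other vertex $i\ne a,b$ by $m_{i,a}+m_{i,b}$ pairs of arrows. These two effects correspond to deletion and contraction in Proposition~\ref{prop:delcon}. For quivers, the new vertex coexists with $a$ and $b$ and brings new arrows, so the process need not terminate. For graphs, it replaces $a$ and $b$, and the number of edges drops. Deleting a single edge generally destroys the symmetry of the graph, but this is harmless, since invariants are taken only after Theorem~\ref{th:vanishing} has been proved. For the same reason, loops of $Q$ need no separate treatment: they contribute ordinary edges to the graphs $G_c$.
\end{rem}

\end{document}
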